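\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Time-optimal single step generation of tripartite GHZ states of any
dimension with a trapped ion in an optical cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a multilevel trapped ion, driven by constant carrier and
cavity-sideband fields, generates in a single step an exact GHZ state of any
local dimension $d$ among its internal state, its motion and the cavity field.
This can be done in any time longer than the optimum $T_d$ over all time
dependent controls, and $d\le\cosh(2GT_d)\le 2d-1$, where $G$ is the available
sideband coupling. For large $d$, an ion with $3d+o(d)$ levels comes within
$0.35/G$ of the optimum. No measurement is needed.
\end{abstract}
\maketitle

Greenberger-Horne-Zeilinger (GHZ) states \cite{ghz} of $d$-level systems carry
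the GHZ argument against local realism to higher dimensions \cite{ryu}. For
$d=3$ they have been prepared with photons \cite{erhard} and with
superconducting circuits \cite{cervera}. Trapped ions, in which many internal
levels can be controlled \cite{ring}, are natural candidates for larger $d$.
Sharma \cite{sharma} proposed to bring the internal state of one ion, its
vibration and a cavity field into a $d=2$ GHZ state by one interval of evolution
under a constant Hamiltonian. The decoherence of that scheme was studied in
Refs.~\cite{dec1,dec2}. One-step schemes for several atoms are known for $d=3$
\cite{wang} and $d=3,4$ \cite{upad}. General atom-field states can be built by
pulse sequences \cite{law,kneer}, which have recently been shortened
\cite{gorg,luo}, but the number of pulses grows with $d$. A time dependent
protocol can also be approximated by a constant Hamiltonian that includes a
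finite clock \cite{woods,watkins,mooney}. In this letter we obtain single step
ion-phonon-photon GHZ states that are exact for every $d$, in times arbitrarily
close to the minimum allowed to any time dependent control. We then show how to
keep nearly this speed with a number of ionic levels linear in $d$.

Consider an ion with $D$ long-lived levels, trapped at a node of a cavity mode.
Carrier lasers couple the levels to each other. Further lasers, together with
the cavity, drive Raman transitions on the sideband that creates a phonon and a
photon together. We assume that the transitions are resolved, so that each has
its own amplitude. In the rotating wave and Lamb-Dicke approximations, the
interaction picture Hamiltonian is ($\hbar=1$)
\begin{equation}
H=h+G\left(S\,a^\dagger b^\dagger+S^\dagger ab\right),\qquad \|S\|\le1 .
\label{H}
\end{equation}
Here $a$ and $b$ destroy a phonon and a photon, $h=h^\dagger$ and $S$ act on the
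ion, and no bound is placed on $h$. The model of Ref.~\cite{sharma} is the case
$D=2$, $h=\Omega\sigma_x$, $S=\sigma_-$, $G=g\eta_c$, with cavity coupling $g$
and Lamb-Dicke parameter $\eta_c$. Its four-state solution is a truncation,
since $|e,1,1\rangle$ is coupled to $|g,2,2\rangle$ with matrix element $2G$. We
make no truncation. Both modes start in the vacuum, with the ion in a pure
state. The target is
\begin{equation}
|{\rm GHZ}_d\rangle=\frac1{\sqrt d}\sum_{k=0}^{d-1}|\chi_k\rangle|k,k\rangle ,
\qquad\langle\chi_j|\chi_k\rangle=\delta_{jk},
\label{ghz}
\end{equation}
or any state equivalent to it under local unitaries.

We first let $h$ and $S$ depend on time, with $D$ arbitrary. The phonon and
photon numbers stay equal, so $|\Psi\rangle=\sum_k|\psi_k\rangle|k,k\rangle$.
Call $P_k=\langle\psi_k|\psi_k\rangle$ the population of layer $k$, and put
$F_k=\sum_{j\ge k}P_j$. The Schr\"odinger equation gives
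$\dot F_k=2Gk\,{\rm Im}\langle\psi_k|S|\psi_{k-1}\rangle$, and hence a current
bound of the usual kind \cite{hama},
\begin{equation}
|\dot F_k|\le 2Gk\sqrt{P_{k-1}P_k},\qquad k\ge1 .
\label{flux}
\end{equation}
We call a path of probability distributions allowed if each $F_k$ is Lipschitz
and satisfies Eq.~(\ref{flux}) almost everywhere. Let $V$ be the distribution
concentrated at $k=0$, and $U$ the uniform distribution on $0,\dots,d-1$. Define
$T_d$ as the infimum of the durations of allowed paths from $V$ to $U$.

Allowed paths can be thinned. For constants $1=s_0\ge s_1\ge\dots\ge0$, the tails
$\tilde F_k=s_kF_k$ define populations $\tilde P_k\ge s_kP_k$. Therefore
$|\dot{\tilde F}_k|\le2Gk(\tilde P_{k-1}\tilde P_k)^{1/2}$, and the new path is
allowed. Suppose that a protocol produces a GHZ state, in any local bases, at
time $T$. The reduced state of the cavity is $\sum_kP_k|k\rangle\langle k|$, so
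$P(T)$ is uniform on some set of $d$ integers. Let $n_k$ be the number of these
that are at least $k$. Then $n_k\ge d-k$ and $n_{k+1}\ge n_k-1$. It follows that
$s_k=(d-k)/n_k$ for $k<d$, continued by zero, is nonincreasing. The thinned path
stays in the first $d$ layers and ends at $U$. Thus every protocol needs
$T\ge T_d$.

To estimate $T_d$, let $\bar n=\sum_{k\ge1}F_k$ along an allowed path from $V$
that uses finitely many layers. Equation~(\ref{flux}) and the Cauchy-Schwarz
inequality give $\dot{\bar n}\le2G\sqrt{\bar n(\bar n+1)}$, so that
\begin{equation}
2\bar n+1\le\cosh 2Gt .
\label{mean}
\end{equation}
This extends to all allowed paths from $V$, by thinning away the layers above a
cutoff and letting the cutoff grow. At $U$ the left side equals $d$.

For an upper bound we use the two-mode squeezed vacuum, $F_k=\tanh^{2k}Gt$, which
satisfies Eq.~(\ref{flux}) with equality. When $\cosh^2Gt=d$ it has
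$F_k=(1-1/d)^k$. The factors $s_k=(1-k/d)(1-1/d)^{-k}$ for $k<d$, continued by
zero, are nonincreasing and thin this distribution to $U$. Hence
\begin{equation}
d\le\cosh 2GT_d\le 2d-1 ,
\label{Td}
\end{equation}
which fixes $T_d$ to within $(\ln2)/2G$ for every $d\ge2$.

Accepting an imperfect state does not change the leading term $(\ln d)/2G$. Let
$\mathcal F$ be the fidelity with a GHZ state, let $P^\downarrow_j$ be the
populations in decreasing order, and put $\mu=2\bar n+1$. Comparison of Schmidt
coefficients across the cut that separates the cavity gives
\[
\mathcal Fd\le\Big(\sum_{j<d}\sqrt{P_j^\downarrow}\Big)^2
\le\sum_{j<d}(2j+1+\mu)P_j^\downarrow\;\sum_{j<d}\frac1{2j+1+\mu}
\le\sqrt{2d\mu}.
\]
In the last step the first sum is at most $2\mu$, while
$2j+1+\mu\ge2\sqrt{\mu(2j+1)}$ and $\sum_{j<d}(2j+1)^{-1/2}\le\sqrt{2d}$. With
Eq.~(\ref{mean}), any protocol therefore obeys
\begin{equation}
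\cosh2GT\ge\mathcal F^2d/2 .
\label{fid}
\end{equation}

We now turn to constant Hamiltonians. Take an auxiliary chain
\begin{equation}
J=\sum_{m=1}^{L}w_m\big(|m\rangle\langle m-1|+{\rm h.c.}\big),\qquad
p_m=|\langle m|e^{-iJT}|0\rangle|^2 ,
\label{chain}
\end{equation}
with $w_m>0$. Take also random nonnegative integers $X_0=0,X_1,\dots,X_L$ with
$|X_m-X_{m-1}|\le1$. They serve only to define couplings. Write
$\pi_m(k)=\Pr(X_m=k)$ and
\begin{equation}
\Lambda_m(k,k')=w_m\,\frac{\Pr(X_{m-1}=k,\;X_m=k')}{\sqrt{\pi_{m-1}(k)\,\pi_m(k')}}
\;\le\;w_m .
\label{Lam}
\end{equation}
Give the ion one level $|m;k\rangle$ for each pair with $\pi_m(k)>0$. Omitting
terms of zero probability, set
\begin{align}
h&=\sum_{m,k}\Lambda_m(k,k)\,|m;k\rangle\langle m-1;k|+{\rm h.c.},\nonumber\\
S&=\sum_{m}\sum_{k\ge1}\frac1{Gk}\Big[\Lambda_m(k-1,k)\,|m;k\rangle\langle m-1;k-1|
+\Lambda_m(k,k-1)\,|m-1;k\rangle\langle m;k-1|\Big].
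\label{hS}
\end{align}
Since $\langle k,k|a^\dagger b^\dagger|k-1,k-1\rangle=k$, the states
$|m;k\rangle|k,k\rangle$ span an invariant subspace. In it $H$ joins $(m-1,k)$ to
$(m,k')$ with matrix element $\Lambda_m(k,k')$. Summing the probability in
Eq.~(\ref{Lam}) over either argument shows that the orthonormal vectors
$\Phi_m=\sum_k\sqrt{\pi_m(k)}\,|m;k\rangle|k,k\rangle$ satisfy
\[
H\Phi_m=w_m\Phi_{m-1}+w_{m+1}\Phi_{m+1},\qquad w_0=w_{L+1}=0 .
\]
The evolution from $\Phi_0=|0;0\rangle|0,0\rangle$ is thus that of the chain, and
\begin{equation}
P_k(T)=\sum_mp_m\,\pi_m(k).
\label{lift}
\end{equation}
Different layers use different ionic levels. So the state is exactly of the form
(\ref{ghz}) whenever $P(T)=U$.

The constraint on $S$ is easy to check. Suppose that the boundary between two
layers is never crossed in opposite directions at consecutive steps, meaning that
the two crossings do not both have positive probability. Then each row and each
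column of $S$ has at most one nonzero entry, and $\|S\|\le1$ reduces to
\begin{equation}
\Lambda_m(k-1,k)\le Gk,\qquad\Lambda_m(k,k-1)\le Gk .
\label{cond}
\end{equation}

Fix $T>T_d$ and an allowed path $P(t)$ from $V$ to $U$ of duration $T'<T$,
thinned to the first $d$ layers. We modify it in three parts so as to avoid empty
layers. First, for $k=1,\dots,d-1$ in turn, divide the population $\rho$ of layer
$k-1$ into $\rho\cos^2\vartheta$ in that layer and $\rho\sin^2\vartheta$ in layer
$k$. The angle grows at rate $G$ from $0$ to a small value $\vartheta_0$. These
rotations end at $(1-\epsilon)V+\epsilon B$, where
$\epsilon=2\sin^2\vartheta_0$ and $B$ is a strictly positive distribution.
Second, follow $(1-\epsilon)P(t)+\epsilon B$. Third, move along a straight line
to $U$ in time $\epsilon d/G$. For small $\vartheta_0$ the total duration
$T'+[(d-1)\vartheta_0+\epsilon d]/G$ is still less than $T$.

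On the second part, concavity of $\sqrt{P_{k-1}P_k}$ shows that Eq.~(\ref{flux})
holds with a margin of at least $2G\epsilon\min_kB_k$. On the third,
$|\dot F_k|\le G/d$, while the right side of Eq.~(\ref{flux}) is at least
$2G(1-\epsilon)/d$. On both, all populations are bounded away from zero. By
uniform continuity we may replace the second part by a fine inscribed polygon and
keep a positive margin. The path now consists of finitely many rotations and
straight pieces.

For the chain we choose the perfect transfer couplings \cite{peres,chri}
\begin{equation}
w_m=\frac{\pi}{2T}\sqrt{m(L+1-m)} .
\label{pst}
\end{equation}
Then $e^{-iJT}$ rotates a spin $L/2$ through the angle $\pi$, so $p_L=1$. The
numbers $\tau_m=1/(2w_m)$ satisfy $\max_m\tau_m\to0$ and $\sum_m\tau_m\to T$ as
$L\to\infty$. For large $L$ we can therefore choose $\pi_0=V,\dots,\pi_L=U$ along
the path in such a way that step $m$ stays within one piece and advances the path
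time by at most $\tau_m$. There is also room for an idle step,
$\pi_m=\pi_{m-1}$, after each piece. Any remaining steps are idle.

Let $\varphi_k$ be the change of $F_k$ in step $m$. Assign probability
$|\varphi_k|$ to the move $k-1\to k$ if $\varphi_k>0$, and to $k\to k-1$ if
$\varphi_k<0$. The remaining probability does not move. It is nonnegative on the
rotations, and also on the straight pieces once $L$ is large. This defines a
Markov chain $X_m$ with marginals $\pi_m$, and the idle steps separate opposite
crossings.

On a straight piece $w_m|\varphi_k|\le|\dot F_k|/2$. The margin in
Eq.~(\ref{flux}) then gives Eq.~(\ref{cond}) for all large $L$. In a rotation
step from $\vartheta$ to $\vartheta'\le\vartheta+G\tau_m$,
\[
\varphi_k=\rho\sin(\vartheta'-\vartheta)\sin(\vartheta'+\vartheta)
\le2G\tau_m\,\rho\cos\vartheta\sin\vartheta'
=2G\tau_m\sqrt{\pi_{m-1}(k-1)\,\pi_m(k)} ,
\]
so $\Lambda_m(k-1,k)\le G$. Finally, Eq.~(\ref{lift}) gives $P(T)=\pi_L=U$, with
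no error at finite $L$. We have proved the main result.

(I) \emph{For every $d\ge2$ and every $T>T_d$, a constant Hamiltonian (\ref{H})
with finitely many ionic levels produces the state (\ref{ghz}) exactly at time
$T$. No time dependent control produces it in a time shorter than $T_d$, and
$T_d$ obeys Eq.~(\ref{Td}).}

This argument gives no useful bound on $D$. To obtain one we replace the chain
(\ref{pst}) by a chain that spreads the amplitude almost evenly. Fix an integer
$r\ge1$. For $x=\xi/M<1$ define
\begin{equation}
y(x)=r\left[(1-x)^{-1/r}-1\right],\qquad
w(\xi)=M\frac{y}{y'}=Mr(1-x)\left[1-(1-x)^{1/r}\right],
\label{yw}
\end{equation}
and put $w(M)=0$. Note that $y\ge x$ and $y'=(1+y/r)^{r+1}$. Take $L=M-1$ and
$w_m=w(m)$, with time dimensionless for now. The amplitudes
$c_m=i^m\langle m|e^{-iJt}|0\rangle$ obey
\begin{equation}
\dot c_m=w_mc_{m-1}-w_{m+1}c_{m+1}.
\label{c}
\end{equation}
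We claim that for $\alpha=1,2$ there is a time
$t_\alpha=\frac12\ln(4M/\alpha)+O(M^{-2/3})$ at which
\begin{equation}
\Big(\sum_{m=0}^{M-1}\Big[c_m-\sqrt{\alpha y'(x_m)/M}\;
e^{-\alpha y(x_m)/2}\Big]^2\Big)^{1/2}=O(M^{-2/3}),\qquad
x_m=\frac{m+1/2}{M}.
\label{profile}
\end{equation}
Constants here and in the proof depend only on $r$. The evolution (\ref{c})
preserves the norm. The error of an approximate solution therefore grows by at
most the time integral of the norm of its residual $R$.

At early times we use $u_m={\rm sech}\,t\,\tanh^mt$, which solves Eq.~(\ref{c})
for $w_m=m$. The difference $\Delta(\xi)=\xi-w(\xi)$ satisfies $\Delta(0)=0$ and
$0\le\Delta'\le(r+1)\xi/M$. In particular $w_m\le m$. The residual
$R_m=\Delta(m+1)u_{m+1}-\Delta(m)u_{m-1}$ obeys
\[
|R_0|\le Cu_1/M,\qquad
|R_m|\le C\,(m+m^2{\rm sech}^2t)\,u_{m-1}/M\quad(m\ge1).
\]
The moments of the geometric distribution $u_m^2$ give
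$\|R\|=O(M^{-1}\cosh^2t)$. Stop at the time $t_0$ defined by
$\tanh t_0=e^{-\kappa_0}$, where $\kappa_0=M^{-1/3}$. The accumulated error is
$O(1/(\kappa_0M))=O(M^{-2/3})$. At that time
$u_m=\sqrt{2\sinh\kappa_0}\,e^{-\kappa_0\xi}$, with $\xi=m+1/2$.

At later times we use the values at $\xi=m+1/2$ of
\[
f(\xi,t)=\sqrt{2\kappa y'}\,e^{-z},\qquad z=\kappa My,\qquad
\kappa=\kappa_0e^{-2(t-t_0)},
\]
extended by zero for $\xi\ge M$, until $\kappa=\alpha/2M$. Primes on $f$ and $w$
refer to $\xi$. Direct differentiation gives
$\partial_tf=(2z-1)f=-2wf'-w'f$. We have $\partial_\xi z=\kappa y'$ and
$y=z/(\kappa M)$, with $\kappa M\ge1/2$. So $y'$ and $(1-x)^{-1}=(1+y/r)^r$ are
polynomials in $z$ with bounded coefficients, and any power of them is absorbed
by a factor $e^{-z/2}$. Since $z\ge\kappa\xi$, for $-1/2\le\xi<M$ and $j\le3$ we
get
\begin{equation}
|f^{(j)}|\le C\kappa^{j+1/2}e^{-\kappa\xi/2},\qquad
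\frac{f}{M-\xi}\le\frac CM\,\kappa^{1/2}e^{-\kappa\xi/2}.
\label{der}
\end{equation}

The two approximations agree at $t_0$. For $x\le1/2$ we have $y=x+O(x^2)$ and
$y'=1+O(x)$, so
\[
\left|f-\sqrt{2\kappa_0}\,e^{-\kappa_0\xi}\right|\le
\frac{C}{\kappa_0M}\sqrt{\kappa_0}\,(\kappa_0\xi+\kappa_0^2\xi^2)\,e^{-\kappa_0\xi}.
\]
For $x>1/2$ both functions are $O(e^{-\kappa_0M/4})$. As
$\sinh\kappa_0=\kappa_0[1+O(\kappa_0^2)]$, the mismatch has norm $O(M^{-2/3})$.

To bound the residual of $f$, write $w(\xi\pm\frac12)=w\pm\frac12w'+e_\pm$.
Because $w'$ is bounded and $|w''|\le2/(M-\xi)$, we have
$|e_\pm|\le C/(M-\xi+1)$. With $f_\pm=f(\xi\pm1,t)$ the residual is
\[
R=-w\,(f_+-f_--2f')-\tfrac12w'\,(f_++f_--2f)+e_-f_--e_+f_+ .
\]
Taylor's formula, $0\le w\le\xi$ and Eq.~(\ref{der}) give
$\|R\|=O(\kappa^2+1/M)$. Its time integral is
$O(\kappa_0^2+M^{-1}\ln M)=O(M^{-2/3})$. Since
$t_0=\frac12\ln(2/\kappa_0)+O(\kappa_0^2)$, the value $\kappa=\alpha/2M$ is
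reached at the stated time $t_\alpha$. This proves Eq.~(\ref{profile}).

The chain can be used directly. Choose $D=M=d$, $h=0$ and
$S=\sum_{k=1}^{d-1}[w(k)/k]\,|k\rangle\langle k-1|$, which has $\|S\|\le1$. Start
from $|0,0,0\rangle$. By Eq.~(\ref{profile}) with $\alpha=1$, the overlap with
$d^{-1/2}\sum_k(-i)^k|k,k,k\rangle$ at time $t_1/G$ tends, as $d\to\infty$, to
\[
\int_0^1\sqrt{y'}\,e^{-y/2}dx=\int_0^\infty\frac{e^{-y/2}\,dy}{(1+y/r)^{(r+1)/2}}
\ge\frac1{1+1/(2r)} .
\]
Squaring gives the second result.

(II) \emph{For each $r$ and all sufficiently large $d$, an ion with $d$ levels and
$d-1$ constant sideband drives reaches GHZ fidelity above $1-1/r$ at a time
$[\ln4d+o(1)]/2G$.}

\noindent
By Eq.~(\ref{fid}), this time is optimal up to an additive constant.

To make the state exact, we use Eq.~(\ref{lift}) to share sites of the chain
between neighbouring layers. Take $r=1$, $\alpha=2$ and
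\[
\delta=d^{-1/7},\quad M=\lceil2d(1+\delta)\rceil,\quad
K=\lfloor(\ln d)^2/\pi^2\rfloor,\quad
\gamma=G\,\frac{1-2\delta}{1+1/K},
\]
with $d$ large. The couplings are $w_m=\gamma m(1-m/M)$ and the time is
$T=t_2/\gamma$, so that $GT=\frac12\ln4d+O(1/\ln d)$. Equation~(\ref{profile})
gives, uniformly in $m$,
\[
\sqrt{p_m}=\sqrt{2/M}\,\big[v(x_m)+O(M^{-1/6})\big],\qquad
v=(1+y)e^{-y},\quad y=\frac{x}{1-x}.
\]
Here $v\le1$ everywhere. For $x\le1/2$ we have $e^y\le(1+y)^2$, so $v\ge1-x$ and
$v^2\ge1-2x$. Since $M^{-1/6}=o(\delta)$, it follows that $p_m\le1/d$. The number
$\theta=(1-K/d)/\sum_{m\ge K}p_m$ therefore lies between $1-K/d$ and $1$. The
quantities $q_m=d\,\theta p_m$ then satisfy
\begin{equation}
q_m\le1\quad\text{for all }m,\qquad
q_m\ge(1-2\delta)(1-2x_m)\quad\text{for }x_m\le1/2 .
\label{q}
\end{equation}

Put $Q_m=m$ for $m\le K$ and $Q_{m+1}=Q_m+q_m$ for $m\ge K$, so that $Q_M=d$.
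With one random variable $\sigma$, uniform on $[0,1)$, define
\begin{equation}
X_m=\lfloor(1-\sigma)Q_m+\sigma Q_{m+1}\rfloor .
\label{X}
\end{equation}
The increments of $Q_m$ lie in $[0,1]$, so $X_m-X_{m-1}$ is $0$ or $1$. The
intervals $[Q_m,Q_{m+1})$ with $m\ge K$ have lengths $q_m$ and tile $[K,d)$.
Hence $\theta\sum_mp_m\pi_m(k)$ equals $1/d$ for $K\le k<d$, equals $q_k/d$ for
$k<K$, and vanishes for $k\ge d$. Site $m$ needs one ionic level, plus one more
if its interval has an integer in its interior. At most $M+d$ levels are used.

We check Eq.~(\ref{cond}) for a move into layer $k$ at step $m$, using
$\Lambda_m\le w_m$. If $m\le K$, then $k=m$ and $w_m\le Gk$. If $m>K$, then
$k\ge K$ and $Q_m<k+1\le k(1+1/K)$. For $m\le M/2$, Eq.~(\ref{q}) gives
\[
Q_m\ge\sum_{j<m}q_j\ge(1-2\delta)\sum_{j<m}(1-2x_j)=(1-2\delta)\,m(1-m/M).
\]
The same lower bound holds for $m>M/2$, because $Q_m\ge Q_{M-m}$. Thus
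$w_m\le\gamma Q_m/(1-2\delta)\le Gk$, as required.

The lowest $K$ layers still lack the populations $\theta_k=(1-q_k)/d\ge0$, whose
sum is $1-\theta$. For each $k<K$ we add a separate block of $k+1$ ionic levels,
built from the chain (\ref{pst}) with $L=k$ and $X_m=m$. This block carries its
whole population to layer $k$ at time $T$. It satisfies Eq.~(\ref{cond}), since
$GT\ge\frac12\ln d$ implies $w_m\le\pi m\sqrt K/2T\le Gm$.

Let $h$ and $S$ be the direct sums over all blocks. Start the ion in the
superposition of their initial levels, with amplitude $\sqrt\theta$ for the main
block and $\sqrt{\theta_k}$ for the others. After a change of basis among these
levels, this state is itself a single level. The blocks are orthogonal, so their
populations add and $P(T)=U$. They contain at most $M+d+K(K+1)/2$ levels in all.
This gives the third result.

(III) \emph{For large $d$, a constant Hamiltonian (\ref{H}) with $D\le3d+o(d)$
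produces the state (\ref{ghz}) exactly at a time}
\begin{equation}
T=\frac{\ln4d+O(1/\ln d)}{2G}\le T_d+\frac{\ln2+o(1)}{2G}.
\end{equation}
Any GHZ state of dimension $d$ needs $D\ge d$, so the number of levels is optimal
up to a factor $3+o(1)$.

For $d=2$, Eq.~(\ref{flux}) gives $T_2=\pi/4G$. This is attained from
$|e,0,0\rangle$ with $h=0$ and $S=\sigma_-$. With the value
$G\approx2.31\times10^6\,{\rm s}^{-1}$ implied by Ref.~\cite{sharma}, it is the
time $0.34\,\mu$s quoted there. For $d=10$ and the same $G$, Eq.~(\ref{Td}) gives
$T_{10}<0.79\,\mu$s. Filling the layers one pulse at a time, in the manner of
Ref.~\cite{law}, takes $G^{-1}\sum_{k=1}^{d-1}k^{-1}\arccos[(d-k+1)^{-1/2}]$.
This is $1.44\,\mu$s for $d=10$, and it is asymptotically $\pi$ times longer than
$T_d$.

The Lamb-Dicke approximation is not needed for exactness. In each construction an
ionic level occurs with only one phonon number. The number dependent factors in
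the carrier and sideband matrix elements, provided they do not vanish, can
therefore be absorbed into the laser amplitudes. For small $\eta_c^2d$, keeping
$\|S\|\le1$ then lengthens the time by a factor $1+O(\eta_c^2d)$. We have
neglected dissipation and counter-rotating terms throughout. The couplings in
(II) and (III) reach order $Gd$ and must remain small compared with the trap
frequency and the separations between transitions. This and the number of
addressable levels will limit $d$ in practice.

The scheme keeps the single step, measurement-free character of
Ref.~\cite{sharma}, and adds exactness, arbitrary dimension and optimal duration.
Several of its tools are known. The chain (\ref{pst}) was used as a clock by
Peres \cite{peres}. The reduction of a layered graph to a chain is standard for
quantum walks \cite{cfg}, as are square-root weights like those in
Eq.~(\ref{Lam}) \cite{szeg}. State generation by engineered static chains was
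studied by Kay \cite{kay}. The closest general result is that of Mooney \emph{et
al.} \cite{mooney}, whose clocks preserve the run time of a protocol but reproduce
it approximately. By asking only for the layer populations, which suffice for a
GHZ state, we obtain zero error with a finite system and with the same bound on
the entangling coupling. We have not found a closed form for $T_d$ when $d\ge3$,
nor an exact scheme of logarithmic duration with only $d$ levels.

\end{document}
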